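\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PS}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\reg}{\mathrm{reg}}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Sym}{Sym}

\title{Pseudoeffective thresholds of nef real divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that, in every dimension at least three, the pseudoeffective threshold of a nef $\R$-divisor on a smooth rational variety need not be computed by any Mori fibre space. For klt pairs of any dimension we determine exactly when it is, and we construct a fibration with rationally connected fibres which replaces the Mori fibre space in general.
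\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $(X,\Delta)$ be a klt pair such that $K_X+\Delta$ is not pseudoeffective. The standard way to study adjoint classes $K_X+\Delta+M$ on such a uniruled pair is to scale $M$ down to its \emph{pseudoeffective threshold}
$$\tau(M)=\inf\{t\geq0\mid K_X+\Delta+tM\text{ is pseudoeffective}\},$$
and to find a Mori fibre space on whose fibres $K_X+\Delta+\tau(M)M$ is numerically trivial. One then argues by induction on the dimension. This step, due to Demailly, Hacon and P\u{a}un \cite{DHP13} and to Gongyo \cite{Gon15} for effective $M$, is the starting point of the reduction of abundance to non-uniruled pairs by Dorsch and Lazi\'c \cite{DL15}.

In this note we decide whether that step can be carried out for an arbitrary nef $\R$-divisor $M$. The answer is negative, and the failure is measured by Diophantine approximation. For $\theta\in\R$ and $s>0$, let $m_\theta(s)$ be the second successive minimum on $\Z^2$ of the quadratic form
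$$Q_s(a,b)=(a+\theta b)^2+s(a^2+b^2).$$
We write $u(s)\asymp v(s)$ if $u/v$ lies between two positive constants for $0<s\ll1$.

\begin{thm}\label{thm:example}
For every $n\geq3$ there exist a smooth rational projective variety $X$ of dimension $n$, a divisor $T\subseteq X$ and, for each irrational number $\theta$, a nef $\R$-divisor $M=M_\theta$ on $X$ with the following properties, where $\Delta=0$.
\begin{enumerate}
\item[(a)] We have $\tau(M)=1$.
\item[(b)] The divisor $K_X+M$ has positive degree on every curve not contained in $T$. In particular, the threshold is not computed by a Mori fibre space, either on $X$ or on any smooth birational model over $X$.
\item[(c)] For every ample divisor $H$ on $X$,
$$1-\tau(M+sH)\asymp m_\theta(s)\quad\text{and}\quad\vol(K_X+M+sH)\asymp s\,m_\theta(s).$$
\end{enumerate}
\end{thm}

Thus the threshold admits no general modulus of continuity at the boundary of the nef cone. Also, the numerical dimension of an adjoint class, measured by the growth of volumes, can be fractional or fail to exist.

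\begin{cor}\label{cor:rates}
Keep the notation of Theorem \ref{thm:example}.
\begin{enumerate}
\item[(a)] If $\theta$ is badly approximable, for instance $\theta=\sqrt2$, then $1-\tau(M+sH)\asymp s^{1/2}$ and $\vol(K_X+M+sH)\asymp s^{3/2}$.
\item[(b)] If $\omega$ is a positive function with $\lim_{s\to0}\omega(s)=0$, then there is an irrational $\theta$ such that $1-\tau(M+sH)\geq\omega(s)$ for arbitrarily small $s$.
\item[(c)] There is an irrational $\theta$ such that $\log\vol(K_X+M+sH)/\log s$ has lower limit $1$ and upper limit $3/2$ as $s\to0$.
\end{enumerate}
\end{cor}

The rate of convergence in Theorem \ref{thm:example}(c) is the only obstruction to the existence of the Mori fibre space. The next result also shows that dimension three is the first in which an example can occur.

\begin{thm}\label{thm:criterion}
Let $(X,\Delta)$ be a $\Q$-factorial klt pair, let $M$ be a nef $\R$-divisor with $0<\tau(M)<\infty$, and let $H$ be ample. Set $D=K_X+\Delta+\tau(M)M$. Then the following are equivalent:
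\begin{enumerate}
\item[(i)] the threshold $\tau(M)$ is computed by a Mori fibre space,
\item[(ii)] there is a movable class $\gamma$ with $D\cdot\gamma=0$ and $(K_X+\Delta)\cdot\gamma<0$,
\item[(iii)] $\tau(M)-\tau(M+sH)=O(s)$ as $s\to0$.
\end{enumerate}
These conditions always hold if $\dim X\leq2$.
\end{thm}

Finally, we prove what remains true without any further hypothesis. There is a fibration along which $D$ need not be numerically trivial, but along which the singularities of its small ample perturbations are almost constant.

\begin{thm}\label{thm:fibration}
With the notation of Theorem \ref{thm:criterion}, there is a dominant rational map $f\colon X\dashrightarrow Z$ with $\dim Z<\dim X$, whose general fibre is rationally connected, such that the following holds.
\begin{enumerate}
\item[(a)] For each $t<\tau(M)$, a general fibre of $f$ is covered by curves on which $K_X+\Delta+tM$ is negative.
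\item[(b)] For each $\eta>0$ there are $\varepsilon>0$ and a dense open set $U\subseteq X$ such that
$$\mult_x\Theta\leq\mult_{F_x}\Theta+\eta$$
for every effective $\R$-divisor $\Theta\equiv D+\varepsilon H$ and every $x\in U$. Here $F_x$ is the closure of the fibre of $f$ through $x$.
\end{enumerate}
\end{thm}

For ample $M$, the threshold is computed by a Mori fibre space by \cite{BCHM}. The argument of \cite{DHP13,Gon15} has been extended to generalised pairs whose nef part is a positive combination of nef Cartier divisors, see \cite{HL22} and Remark \ref{rem:NQC}. The related description of the $(K_X+\Delta)$-negative part of the cone of movable curves goes back to Batyrev, see \cite{Ara10,Leh12} and, most recently, \cite{Wu26}. These results, as well as \cite[Theorem 2.4]{CP26} for currents, concern classes annihilated by a negative movable class. Theorem \ref{thm:example} shows that there need not be such a class at the threshold. Fractional growth of volumes was discovered by Lesieutre \cite{Les22}, for a movable $\R$-divisor on a Calabi--Yau threefold; the point of Corollary \ref{cor:rates} is that it occurs for $K_X+M$ with $M$ nef.

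The scope of these results is limited. The abundance conjecture, which motivated \cite{DL15}, has now been proved in characteristic zero in the preprints \cite{OAI26a,HJL26}, and minimal models of generalised pairs with rational nef part are constructed in \cite{OAI26b}. We do not use these works. We also make no progress on the termination of arbitrary flips, the main problem they leave open. What we settle is the narrower question of how far the inductive method for uniruled pairs reaches beyond rational nef parts.

We outline the proofs. For the positive results we approximate $M$ by the ample divisors $M+sH$. The boundedness of Fano varieties \cite{Bir21} provides curves of bounded anticanonical degree in the resulting Mori fibre spaces, and the degree of $D$ on these curves tends to zero. If their $H$-degrees are bounded, one of them computes the threshold. In general we take the quotient by all of them, and we control multiplicities along chains of curves as in \cite{Nad91,KMM92}. The example lives on the Ueno--Campana threefold, a resolution of $E^3/\mu_4$ for $E=\C/\Z[i]$. Its non-canonical quotient singularities turn the pseudoeffectivity of adjoint classes into a question about multiplicities at eight points of $E^3$. We answer it by the reduction theory of binary quadratic forms, in the spirit of \cite{BS08}.

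\section{Notation and previous results}\label{sec:prelim}

We work over $\C$, varieties are normal and projective, and boundaries have real coefficients. A class in $N_1(X)_\R$ is \emph{movable} if it is non-negative on every effective divisor. In this section $(X,\Delta)$ is a $\Q$-factorial klt pair such that $K_X+\Delta$ is not pseudoeffective.

\subsection{Thresholds}

For a pseudoeffective $\R$-divisor $L$ we set
$$\mu(L)=\frac1{\tau(L)}=\max\{u\geq0\mid L+u(K_X+\Delta)\text{ is pseudoeffective}\}.$$
Then $\mu(L)\leq\mu(L')$ whenever $L'-L$ is pseudoeffective. Since the pseudoeffective cone is closed, for any pseudoeffective $H$ we have
\begin{equation}\label{eq:cont}
\lim_{s\to0}\mu(L+sH)=\mu(L).
\end{equation}

\begin{dfn}
Assume that $\tau(L)<\infty$. We say that $\tau(L)$ is \emph{computed by a Mori fibre space} if there are a birational contraction $\varphi\colon X\dashrightarrow Y$ to a $\Q$-factorial variety and a contraction $g\colon Y\to Z$, with $\dim Z<\dim Y$ and $\rho(Y/Z)=1$, such that $-\varphi_*(K_X+\Delta)$ is $g$-ample and
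$$\varphi_*\big(K_X+\Delta+\tau(L)L\big)\equiv_Z0.$$
\end{dfn}

\subsection{Multiplicities along curves}

\begin{lem}\label{lem:mult}
Let $C\subseteq X_\reg$ be a smooth projective curve with nef normal bundle, and let $\Theta$ be an effective $\R$-divisor. Then for every $x\in C$ we have
$$\mult_x\Theta\leq\mult_C\Theta+\Theta\cdot C.$$
In particular, the class of $C$ is movable.
\end{lem}

\begin{proof}
By linearity we may assume that $\Theta$ is prime. Let $k=\mult_C\Theta$. The leading term of the equation of $\Theta$ along $C$ is a non-zero section of $\Sym^kN^*_{C/X}\otimes\OO_X(\Theta)|_C$, and it vanishes at $x$ to order at least $\mult_x\Theta-k$. Since $\Sym^kN_{C/X}$ is nef, its dual has no invertible subsheaf of positive degree. Hence $\mult_x\Theta-k\leq\Theta\cdot C$. The last claim follows since $\mult_x\Theta\geq\mult_C\Theta$.
\end{proof}

\subsection{Curves in Mori fibre spaces}

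We use two results from the literature. The first follows from \cite[Corollary 1.3.3]{BCHM}: if $L$ is an ample $\R$-divisor, then a $(K_X+\Delta)$-MMP with scaling of $L$ ends with a Mori fibre space which computes $\tau(L)$. The second is \cite[Theorem 1.1]{Bir21}: for fixed $d$ and $\epsilon>0$, the $d$-dimensional varieties $F$ which carry an $\epsilon$-lc pair $(F,\Delta_F)$ with $-(K_F+\Delta_F)$ ample form a bounded family.

\begin{pro}\label{pro:curves}
There is a constant $N$, depending only on $(X,\Delta)$, with the following property. Let $L$ be an ample $\R$-divisor. Then there are a Mori fibre space $X\stackrel{\varphi}{\dashrightarrow}Y\stackrel{g}{\to}Z$ computing $\tau(L)$, a dense open set $U\subseteq X$ on which $g\circ\varphi$ is a smooth morphism, and a collection $\mathcal C(L)$ of smooth projective curves in $X_\reg$, such that:
\begin{enumerate}
\item[(a)] for $C\in\mathcal C(L)$, the map $\varphi$ is an isomorphism near $C$, the curve $\varphi(C)$ is contracted by $g$, and $N_{C/X}$ is nef,
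\item[(b)] for $x\in U$, the tangent lines of the members of $\mathcal C(L)$ through $x$ span the kernel of $d(g\circ\varphi)_x$,
\item[(c)] the classes of the members of $\mathcal C(L)$ lie on one ray, and the number $c={-}(K_X+\Delta)\cdot C$ satisfies $0<c\leq N$ and $L\cdot C=\mu(L)c$.
\end{enumerate}
Moreover, the numbers $c$ belong to a finite set which depends only on $(X,\Delta)$.
\end{pro}

\begin{proof}
Fix $\epsilon>0$ such that $(X,\Delta)$ is $\epsilon$-lc, and let $\varphi$ and $g$ be given by an MMP with scaling of $L$. Log discrepancies do not decrease in this MMP. Hence a general fibre $F$ of $g$, say of dimension $d$, carries an $\epsilon$-lc log Fano pair. By boundedness, there is a very ample divisor $A$ on $F$ such that $A^d$ is bounded in terms of $\epsilon$ and $\dim X$. The adjunction formula on a curve section gives
$$-K_F\cdot A^{d-1}\leq(d-1)A^d+2,$$
and we let $N$ be a bound for the right hand side.

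Let $Y^\circ\subseteq Y_\reg$ be the largest open set on which $\varphi^{-1}$ is an open immersion. Its complement has codimension at least two, because $\varphi$ is a birational contraction. Let $U$ correspond to the points $y\in Y^\circ$ which lie on general fibres. For such $y$, intersect $d-1$ general members of $|A|$ through $y$; if $d=1$, take $F$ itself. This gives a smooth connected curve contained in $Y^\circ$, whose tangent direction at $y$ is general in $T_yF$. Its normal bundle is an extension of a trivial bundle by $A^{\oplus(d-1)}$, hence is nef. Let $\mathcal C(L)$ consist of the preimages of these curves in $X$. Then (a) and (b) hold.

For every $\R$-divisor $G$ on $X$ we have $G\cdot C=\varphi_*G\cdot\varphi(C)$. As $\rho(Y/Z)=1$, the classes lie on one ray, $c>0$ and $L\cdot C=\mu(L)c$. By Lemma \ref{lem:mult}, we have $\Delta\cdot C\geq0$, so that $c\leq{-}K_X\cdot C\leq N$.

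Finally, $C$ lies in $X_\reg$, so $-K_X\cdot C$ is an integer in $(0,N]$. The components of $\Delta$ have non-negative integral degrees on $C$, and these are bounded since $\Delta\cdot C<N$. This leaves finitely many values of $c$.
\end{proof}

\subsection{Joins of fibrations}

The following is a version of the quotient construction of Campana and Koll\'ar; compare \cite[Proposition 1.8]{CP26}. A \emph{rational fibration} is a dominant rational map with irreducible general fibre.

\begin{lem}\label{lem:join}
Let $g_1,\dots,g_k$ be rational fibrations on $X$ with vertical foliations $\FF_1,\dots,\FF_k$. Then the smallest foliation $\FF$ containing all $\FF_j$ is the vertical foliation of a rational fibration.
\end{lem}

\begin{proof}
Choose a dense open set $U\subseteq X_\reg$ on which each $g_j$ is a smooth morphism with irreducible fibres, and on which iterated brackets of local sections of the $\FF_j$ span the subbundle $\FF|_U$, of rank $r$. Start with $V=\{x\}$ for $x\in U$, and repeatedly replace $V$ by one of the sets $g_j^{-1}(g_j(V))\subseteq U$. Each $V$ so obtained is irreducible, constructible and contained in the leaf of $\FF$ through $x$. Thus $\dim V\leq r$.

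Once the dimension no longer grows for any $j$, the closure of $V$ is invariant under all $\FF_j$. It is then invariant under their brackets, so $\dim V=r$. Therefore the leaves of $\FF$ are algebraic, and the map to the Chow variety given by their closures is the desired fibration.
\end{proof}

\section{Thresholds on uniruled pairs}\label{sec:general}

Throughout this section, $(X,\Delta)$, $M$, $H$ and $D$ are as in Theorem \ref{thm:criterion}. We write $\mu=\mu(M)$ and $\mu_s=\mu(M+sH)$, so that $\mu D=M+\mu(K_X+\Delta)$. For each $s>0$ we apply Proposition \ref{pro:curves} to $M+sH$, and we denote the resulting collection of curves by $\mathcal C_s$. If $C\in\mathcal C_s$ and $c={-}(K_X+\Delta)\cdot C$, then $(M+sH)\cdot C=\mu_sc$, and hence
\begin{equation}\label{eq:key}
\mu\,D\cdot C+s\,H\cdot C=(\mu_s-\mu)c\leq N(\mu_s-\mu).
\end{equation}
Both terms on the left are non-negative, since $D$ is pseudoeffective and $C$ is movable. The right hand side tends to $0$ with $s$ by \eqref{eq:cont}.

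\begin{lem}\label{lem:attained}
The threshold $\tau(M)$ is computed by a Mori fibre space in each of the following cases:
\begin{enumerate}
\item[(a)] $D\cdot C=0$ for some $s>0$ and some $C\in\mathcal C_s$,
\item[(b)] there are $s_j\to0$ and $C_j\in\mathcal C_{s_j}$ such that the sequence $(H\cdot C_j)$ is bounded.
\end{enumerate}
\end{lem}

\begin{proof}
In case (a), the Mori fibre space attached to $M+sH$ has relative Picard number one, and $\varphi_*D$ vanishes on the contracted curve $\varphi(C)$. Hence it computes $\tau(M)$. In case (b), the curves $C_j$ have only finitely many numerical classes. Since $D\cdot C_j\to0$ by \eqref{eq:key}, we have $D\cdot C_j=0$ for $j\gg0$, and (a) applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
Assume (i). As in the proof of Proposition \ref{pro:curves}, a general complete intersection curve in a general fibre of the Mori fibre space lies in the locus where $\varphi^{-1}$ is an open immersion. The class of its preimage in $X$ satisfies (ii).

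Assume (ii), and normalise $\gamma$ so that $(K_X+\Delta)\cdot\gamma=-1$. Then $M\cdot\gamma=\mu$. Since $M+sH+\mu_s(K_X+\Delta)$ is pseudoeffective, we obtain $\mu\leq\mu_s\leq\mu+sH\cdot\gamma$, which gives (iii).

Assume (iii). Then $\mu_s-\mu=O(s)$, so by \eqref{eq:key} the degrees $H\cdot C$ for $C\in\mathcal C_s$ stay bounded as $s\to0$. Thus (i) holds by Lemma \ref{lem:attained}(b).

It remains to show that (i) holds if $\dim X\leq2$. This is clear for curves. Let $X$ be a surface, and assume for contradiction that (i) fails. Pick $s_j\to0$ and $C_j\in\mathcal C_{s_j}$. By Lemma \ref{lem:attained} and by \eqref{eq:key},
$$D\cdot C_j>0,\qquad D\cdot C_j\to0\qquad\text{and}\qquad H\cdot C_j\to\infty.$$
The numbers $M\cdot C_j=\mu D\cdot C_j-\mu(K_X+\Delta)\cdot C_j$ lie between two positive constants, by the last claim of Proposition \ref{pro:curves}. After passing to a subsequence, the classes $C_j/(H\cdot C_j)$ converge to a non-zero nef class $\gamma$ with $M\cdot\gamma=D\cdot\gamma=0$.

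Let $D=P+\sum n_i\Gamma_i$ be the Zariski decomposition, with $n_i>0$. Then $P\cdot\gamma=0$. By the Hodge index theorem, both $P$ and $M$ are proportional to $\gamma$. Since $M\not\equiv0$, we have $P\equiv aM$ for some $a\geq0$, and
$$D\cdot C_j=aM\cdot C_j+\sum n_i\,\Gamma_i\cdot C_j.$$
The $\Gamma_i\cdot C_j$ are non-negative integers, and the left hand side tends to $0$. This forces $a=0$ and $\Gamma_i\cdot C_j=0$ for $j\gg0$, contradicting $D\cdot C_j>0$.
\end{proof}

\begin{rem}\label{rem:NQC}
Assume that $M$ is a positive combination of nef Cartier divisors. Then the bounded numbers $M\cdot C$, for $C\in\mathcal C_s$ and $s\leq1$, take finitely many values, and hence so do the numbers $D\cdot C$. By \eqref{eq:key}, Lemma \ref{lem:attained}(a) applies. This recovers the known case mentioned in the introduction.
\end{rem}

\begin{proof}[Proof of Theorem \ref{thm:fibration}]
Let $\FF_s$ be the vertical foliation of the rational fibration $g\circ\varphi$ attached to $M+sH$. For $\sigma>0$, consider the smallest foliation which contains $\FF_s$ for all $0<s<\sigma$. Its rank is positive and does not increase as $\sigma$ decreases. It is therefore equal to a fixed foliation $\FF$ for all small $\sigma$.

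For each small $\sigma$, the foliation $\FF$ is generated by finitely many $\FF_s$ with $s<\sigma$. By Lemma \ref{lem:join}, it is the vertical foliation of a rational fibration $f\colon X\dashrightarrow Z$, and $\dim Z<\dim X$.

The general leaves of the $\FF_s$ are birational to klt log Fano varieties, hence are rationally connected \cite{Zha06}. Therefore the MRC fibration of a very general fibre of $f$ is constant along the generators of $\FF$. It is then constant, and the general fibre of $f$ is rationally connected.

For $C\in\mathcal C_s$ with $c={-}(K_X+\Delta)\cdot C$, we have
$$(K_X+\Delta+tM)\cdot C\leq(t\mu_s-1)c\quad\text{for }t\geq0.$$
If $t<\tau(M)$, this is negative for small $s$ by \eqref{eq:cont}. For small $s$ these curves are contracted by $f$, and they cover a dense open subset of $X$. This proves (a).

To prove (b), set $\delta=\eta/\dim X$. By \eqref{eq:key}, we may choose $s_1,\dots,s_k$ such that the $\FF_{s_j}$ generate $\FF$, and $D\cdot C\leq\delta/2$ for all $C\in\bigcup_j\mathcal C_{s_j}$. By Proposition \ref{pro:curves}(c), the $H$-degrees of these curves are bounded. Hence there is $\varepsilon>0$ such that $(D+\varepsilon H)\cdot C\leq\delta$ for all of them.

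Let $U\subseteq X_\reg$ be a dense open set on which Proposition \ref{pro:curves}(b) holds for each $s_j$, on which $f$ is a smooth morphism with irreducible fibres, and on which iterated brackets of the $\FF_{s_j}$ span $\FF$ at every point. Fix $x\in U$ and an effective $\R$-divisor $\Theta\equiv D+\varepsilon H$. We claim that for every irreducible closed subset $V\subsetneq F_x\cap U$ there is an irreducible closed subset $V'$ with
$$V\subsetneq V'\subseteq F_x\cap U\quad\text{and}\quad\mult_{V'}\Theta\geq\mult_V\Theta-\delta.$$
Starting from $V=\{x\}$, the claim gives (b) after at most $\dim X$ steps.

Since $\dim V$ is smaller than the rank of $\FF$, some $\FF_{s_j}$ is not tangent to $V$ at its general point $y$. Thus there is a curve $C\in\mathcal C_{s_j}$ through $y$ which is not contained in $V$. By Lemma \ref{lem:mult}, the set $C\cap U$ lies in the closed set
$$W=\{z\in F_x\cap U\mid\mult_z\Theta\geq\mult_V\Theta-\delta\}.$$
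The set $W$ contains $V$, and it is strictly larger than $V$ near a general point of $V$. Hence $V$ is not an irreducible component of $W$, and we take for $V'$ a component of $W$ which contains $V$.
\end{proof}

\section{A threshold without a Mori fibre space}\label{sec:example}

\subsection{The Ueno--Campana threefold}

Let $E=\C/\Z[i]$, $S=E^2$ and $A=S\times E$. The group $\mu_4$ acts on $A$ by scalars. Multiplication by $i$ has two fixed points $e_0,e_1$ on $E$. Thus the points of $A$ with stabiliser $\mu_4$ form the set $\Lambda=\{e_0,e_1\}^3$, and the remaining points with non-trivial stabiliser form the set $\Lambda'=A[2]\setminus\Lambda$.

Let $b\colon Y\to A$ be the blow-up of $A[2]$, and let $\Xi$ and $\Xi'$ be the sums of the exceptional divisors over $\Lambda$ and over $\Lambda'$. The stabilisers act on $Y$ by pseudoreflections, so the quotient $q\colon Y\to X=Y/\mu_4$ is a smooth projective threefold. It is rational by \cite{COT14,CT15}. Since $K_Y=2\Xi+2\Xi'$, and since $q$ has ramification index $4$ along $\Xi$ and $2$ along $\Xi'$, we have
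\begin{equation}\label{eq:K}
q^*K_X\equiv{-}\Xi+\Xi'.
\end{equation}

Classes in $N^1(A)_\R$ are Hermitian forms, so $\mu_4$ acts trivially on them. Hence for every $L\in N^1(A)_\R$ there is a unique $L^\flat\in N^1(X)_\R$ with $q^*L^\flat=b^*L$, and $L^\flat$ is nef if $L$ is. Pullback by $q$ preserves and reflects pseudoeffectivity and bigness, and it multiplies volumes by $4$.

For a real quadratic form $Q$ on $\R^2$, its Hermitian extension to $\C^2$ defines a class $L_Q\in N^1(S)_\R$, which is linear in $Q$. We normalise it so that $L_{\ell^2}$ is the class of a fibre of $\ell\colon S\to E$ for every primitive integral linear form $\ell$. The class $L_Q$ is nef if $Q\geq0$. If $v\in\Z^2$ is primitive and $C_v=E\cdot v\subseteq S$, then
$$L_Q\cdot C_v=Q(v)\quad\text{and}\quad L_Q^2=2\det Q.$$
We use the same notation for classes on $S$ and for their pullbacks to $A$.

Fix an irrational number $\theta$. Let $F_j=S\times\{e_j\}$ and $F=F_0+F_1$, and set
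$$P=L_{(a+\theta b)^2},\qquad M=(P+F)^\flat,\qquad H_0=(L_{a^2+b^2}+F)^\flat.$$
Then $M$ is nef, and $H_0$ is nef and big. With $L_s=L_{Q_s}$, we have
\begin{equation}\label{eq:Ms}
M+sH_0=\big(L_s+(1+s)F\big)^\flat\quad\text{and}\quad L_s^2=2s(1+\theta^2+s).
\end{equation}

\subsection{Successive minima}

Let $m_1\leq m_2=m_\theta(s)$ be the successive minima of $Q_s$. By Gauss reduction, they are attained on a basis $v_1,v_2$ of $\Z^2$, and in the dual coordinates $x,y$ we have $Q_s=m_1x^2+2\beta xy+m_2y^2$ with $2|\beta|\leq m_1$. In particular,
\begin{equation}\label{eq:Gauss}
Q_s\geq\tfrac12(m_1x^2+m_2y^2)\quad\text{and}\quad\tfrac34m_1m_2\leq\det Q_s\leq m_1m_2.
\end{equation}

\begin{lem}\label{lem:minima}
Let $\theta$ be irrational.
\begin{enumerate}
\item[(a)] We have $m_\theta(s)\geq\max\{s,\sqrt s\}$ and $\lim_{s\to0}m_\theta(s)=0$. For each $\lambda>0$ we have $m_\theta(\lambda s)\asymp m_\theta(s)$.
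\item[(b)] We have $m_\theta(s)=O(\sqrt s)$ along some sequence $s\to0$. If $\theta$ is badly approximable, then $m_\theta(s)\asymp\sqrt s$.
\item[(c)] If $\omega$ is a positive function with $\lim_{s\to0}\omega(s)=0$, then one can choose $\theta$ such that $m_\theta(s)>\omega(s)$ for arbitrarily small $s$.
\end{enumerate}
\end{lem}

\begin{proof}
We have $m_2\geq m_1\geq s$ and $m_2^2\geq\det Q_s\geq s$. By Dirichlet's theorem, there are linearly independent integral vectors on which $|a+\theta b|$ is arbitrarily small, so $m_2\to0$. If $\lambda\geq1$, then $Q_s\leq Q_{\lambda s}\leq\lambda Q_s$. This proves (a).

If $m_1<m_2$ for all small $s$, then the minimal vector of $Q_s$ is, up to sign, independent of small $s$. This is impossible, since $m_1\to0$ and $\theta\notin\Q$. Hence $m_1=m_2$ for arbitrarily small $s$, and for these $s$ we have $m_2^2\leq\frac43\det Q_s$. If $|b|\,|a+\theta b|\geq c>0$ for all integers $a,b$ with $b\neq0$, then $m_1\geq2c\sqrt s$ for small $s$, and so $m_2=O(\sqrt s)$ by \eqref{eq:Gauss}. This proves (b).

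For fixed $s$, the function $\theta\mapsto m_\theta(s)$ is continuous on $\R$. Therefore the sets
$$U_k=\{\theta\in\R\mid m_\theta(s)>\omega(s)\text{ for some }0<s<1/k\}$$
are open. If $\theta$ is rational with denominator $r$, then $m_\theta(s)\geq r^{-2}$ for all $s$. Hence each $U_k$ contains $\Q$. By Baire's theorem, $\bigcap U_k$ contains irrational numbers, which proves (c).
\end{proof}

\subsection{Multiplicities at the fixed points}

\begin{lem}\label{lem:surface}
If $\Theta\equiv L_s$ is an effective $\R$-divisor on $S$, then $\mult_z\Theta\leq2m_2$ for every $z\in S$.
\end{lem}

\begin{proof}
Let $C_1$ and $C_2$ be the translates of $C_{v_1}$ and $C_{v_2}$ through $z$. They are nef, $C_1^2=0$ and $C_1\cdot C_2=1$. Write $\Theta=kC_1+\Theta'$, where $\Theta'\geq0$ does not contain $C_1$. Then $k\leq\Theta\cdot C_2=m_2$ and $\mult_z\Theta'\leq\Theta'\cdot C_1=m_1$.
\end{proof}

Let $\widetilde F\subseteq Y$ be the strict transform of $F$.

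\begin{lem}\label{lem:fixedpart}
Let $t>0$, and let $\widetilde\Theta\equiv q^*\big(K_X+t(M+sH_0)\big)$ be an effective $\R$-divisor on $Y$. Then
$$\widetilde\Theta\geq(1-2tm_2)\widetilde F\quad\text{and}\quad t(1+s+2m_2)\geq1.$$
\end{lem}

\begin{proof}
Set $\Theta=b_*\widetilde\Theta$. By \eqref{eq:K} and \eqref{eq:Ms}, we have $\Theta\equiv tL_s+t(1+s)F$ and $\widetilde\Theta=b^*\Theta-\Xi+\Xi'$. Hence $\mult_p\Theta\geq1$ for every $p\in\Lambda$.

Let $a_j$ be the coefficient of $F_j$ in $\Theta$. The restriction of $\Theta-a_jF_j$ to $F_j\simeq S$ is effective and numerically equivalent to $tL_s$. It has multiplicity at least $1-a_j$ at each point of $\Lambda\cap F_j$. Lemma \ref{lem:surface} gives $a_j\geq1-2tm_2$, which is the first claim. Intersecting $\Theta$ with a general curve $\{z\}\times E$ gives $a_0+a_1\leq2t(1+s)$, and the second claim follows.
\end{proof}

\begin{pro}\label{pro:estimates}
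For $0<s\ll1$ we have
$$1+\tfrac14m_2\leq\mu(M+sH_0)\leq1+3m_2\quad\text{and}\quad\vol(K_X+M+sH_0)\asymp s\,m_2.$$
\end{pro}

\begin{proof}
If $t>\tau(M+sH_0)$, then $K_X+t(M+sH_0)$ is big, so Lemma \ref{lem:fixedpart} applies. Hence $\mu(M+sH_0)\leq1+s+2m_2\leq1+3m_2$.

For the lower bound, view the coordinate $y$ from \eqref{eq:Gauss} as a homomorphism $A\to S\to E$. Let $G=y^{-1}(e_0)+y^{-1}(e_1)$, so that $G\equiv2L_{y^2}$. Both $F$ and $G$ pass through every point of $\Lambda$, and by \eqref{eq:Gauss} the class
\begin{equation}\label{eq:nef}
L_s-\tfrac14m_2G\quad\text{is nef.}
\end{equation}
Therefore $b^*\big(L_s+(1+s)F\big)-(1+\frac14m_2)\Xi$ is pseudoeffective. By \eqref{eq:K}, this gives $\mu(M+sH_0)\geq1+\frac14m_2$. In particular, the class $D_s=q^*(K_X+M+sH_0)$ is big.

We now estimate $\vol(D_s)$. For $u,w\geq0$ we have $(uL_s+wF)^3=6u^2wL_s^2$ on $A$, and $L_s^2\asymp s$. By Lemma \ref{lem:fixedpart} with $t=1$, every effective $\R$-divisor in the class $D_s$ contains $(1-2m_2)\widetilde F$. Removing such a fixed part does not change the volume, see \cite[Chapter III]{Nak04} and \cite{FKL16}. Moreover, the volume does not decrease under $b_*$. Thus
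$$\vol(D_s)=\vol\big(D_s-(1-2m_2)\widetilde F\big)\leq\big(L_s+(s+2m_2)F\big)^3\leq18\,m_2L_s^2.$$

Conversely, set $c=m_2/8<1$. By \eqref{eq:nef}, the class
$$L_s+(1+s)F-\big((1-c)F+cG\big)-\big(\tfrac12L_s+cF\big)$$
is nef. The effective divisor $(1-c)F+cG$ has multiplicity at least $1$ at each point of $\Lambda$. Hence $D_s-b^*(\frac12L_s+cF)$ is pseudoeffective, and
$$\vol(D_s)\geq\big(\tfrac12L_s+cF\big)^3=\tfrac3{16}\,m_2L_s^2.\qedhere$$
\end{proof}

\begin{lem}\label{lem:positive}
Let $T=q(\widetilde F\cup\Xi\cup\Xi')$. Then $K_X+M$ has positive degree on every curve not contained in $T$.
\end{lem}

\begin{proof}
We first show that $P$ has positive degree on every curve $\Gamma\subseteq S$. Otherwise, since $\Gamma$ is nef, the Hodge index theorem shows that $P$ is proportional to $\Gamma$. But the degrees of $P$ on $C_{(1,0)}$, $C_{(0,1)}$ and $C_{(1,1)}$ are $1$, $\theta^2$ and $(1+\theta)^2$. They would all be rational, contradicting $\theta\notin\Q$.

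Since $\Lambda\subseteq F$, by \eqref{eq:K} we have
$$q^*(K_X+M)\equiv b^*P+R,\quad\text{where}\quad R=b^*F-\Xi+\Xi'\geq\widetilde F+\Xi'.$$
Let $\widetilde C\subseteq Y$ be a curve not contained in $\widetilde F\cup\Xi\cup\Xi'$, and let $C=b(\widetilde C)$. Then $R\cdot\widetilde C\geq0$. If the image of $C$ in $S$ is a curve, then $b^*P\cdot\widetilde C>0$. Otherwise $C=\{z\}\times E$ for some $z\in S$. If $z\notin S[2]$, then $\widetilde F\cdot\widetilde C=2$. If $z\in S[2]$, then $C$ passes through the point $(z,\frac12)\in\Lambda'$, so that $\Xi'\cdot\widetilde C>0$. In both cases $R\cdot\widetilde C>0$.
\end{proof}

We can now prove the remaining results of the introduction.

\begin{proof}[Proof of Theorem \ref{thm:example}]
Assume first that $n=3$, and let $X$, $M$ and $T$ be as above. Proposition \ref{pro:estimates}, Lemma \ref{lem:minima}(a) and \eqref{eq:cont} give $\mu(M)=1$, which is (a).

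Let $H$ be ample. Since $H_0$ is big, there are $\lambda_1,\lambda_2>0$ such that $H-\lambda_1H_0$ and $\lambda_2H_0-H$ are pseudoeffective. Both $\mu$ and the volume are monotone with respect to adding pseudoeffective classes. Hence (c) follows from Proposition \ref{pro:estimates} and Lemma \ref{lem:minima}(a).

The first claim in (b) is Lemma \ref{lem:positive}. Let $\pi\colon W\to X$ be a birational morphism from a smooth projective variety. The divisor $K_W-\pi^*K_X$ is effective and exceptional. Therefore the threshold of $\pi^*M$ is again $1$, and $K_W+\pi^*M$ has positive degree on every curve which meets a fixed dense open subset of $W$. A Mori fibre space computing the threshold would produce curves of degree zero through a general point of $W$, as in the proof of Proposition \ref{pro:curves}. So there is none.

For $n>3$, let $h$ be the hyperplane class on $\PS^{n-3}$, and replace $X$, $M$ and $T$ by
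$$X\times\PS^{n-3},\qquad M+(n-1)h\qquad\text{and}\qquad T\times\PS^{n-3}.$$
The new adjoint class is $(K_X+M)+h$, which has positive degree on every curve not contained in $T\times\PS^{n-3}$. A sum of pullbacks from the two factors is pseudoeffective if and only if both classes are, and its volume is $\binom n3$ times the product of their volumes. The threshold of $(n-1)h$ on $\PS^{n-3}$ is $\frac{n-2}{n-1}<1$. Thus (a) holds, and so does (c) for the ample class $H+h$. The rest follows as for $n=3$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:rates}]
Part (a) follows from Theorem \ref{thm:example}(c) and Lemma \ref{lem:minima}(b). For (b), apply Lemma \ref{lem:minima}(c) to $\sqrt\omega$.

For (c), note that $\sqrt s\leq m_\theta(s)\leq1$ for small $s$, so both limits lie in $[1,3/2]$. The upper limit equals $3/2$ for every irrational $\theta$, by Lemma \ref{lem:minima}(b). The lower limit equals $1$ if $\theta$ is chosen as in Lemma \ref{lem:minima}(c) for $\omega(s)=1/|\log s|$.
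\end{proof}

\begin{rem}
In this example, by Theorem \ref{thm:criterion}, every supporting hyperplane of the pseudoeffective cone at $K_X+M$ contains both $K_X$ and $M$. In other words, the ray $K_X+\R_{\geq0}M$ enters the pseudoeffective cone tangentially. By Theorem \ref{thm:example}(b), the conclusion of Theorem \ref{thm:fibration}(b) cannot be strengthened to the numerical triviality of $D$ on the fibres of $f$.
\end{rem}

\end{document}
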